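\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{{\rm i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\bd}{\mathbf d}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Sharp Borg-Levinson theorems]{Sharp Borg-Levinson theorems for magnetic Schr\"odinger operators with asymptotic spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

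\begin{abstract}
We study the recovery of the Dirichlet operator $H=(-\ii\nabla+A)^2+V$, on a bounded Lipschitz domain of $\R^n$, $n\geq2$, from its eigenvalues $\lambda_k$ and the Neumann traces $\psi_k$ of its eigenfunctions. If the pairs $(\lambda_k,\psi_k)$ are known up to errors $o(k^{1/n})$ along a set of indices of density one, then $A$ is determined up to gauge. Errors $o(1)$ determine $V$ as well. Neither the rates nor the density can be improved. We only require $A\in L^n$ and $V\in L^{n/2}$ (slightly more if $n=2$), and nothing at the boundary. For more regular coefficients, with $A$ known on the boundary, we show that the eigenvalues are redundant: the traces alone, up to square summable errors, determine $H$ up to gauge and an additive constant.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Inverse spectral problem, Borg-Levinson theorem, magnetic Schr\"odinger operators, Wigner measures.

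\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected Lipschitz domain with boundary $\Gamma$ and outward unit normal $\nu$. Put $p=n/2$ if $n\geq3$, and fix any $p\in(1,\infty)$ if $n=2$. For $j=1,2$, let $A_j\in L^{2p}(\Omega,\R^n)$ and $V_j\in L^p(\Omega,\R)$. With $D=-\ii\nabla$, the form
\[b_j(u,v)=\int(D+A_j)u\cdot\overline{(D+A_j)v}+V_ju\overline v\,dx\]
on $H^1_0(\Omega)$ defines a selfadjoint operator $H_j=(D+A_j)^2+V_j$ with compact resolvent. Let $(\phi_{j,k})_{k\geq1}$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_{j,k}$. The Neumann trace $\psi_{j,k}\in H^{-1/2}(\Gamma)$ is defined by
\begin{equation}\label{green}
\langle\psi_{j,k},v_{|\Gamma}\rangle=b_j(\phi_{j,k},v)-\lambda_{j,k}(\phi_{j,k},v),\qquad v\in H^1(\Omega).
\end{equation}
For regular data it is $\partial_\nu\phi_{j,k}$. We compare the two sets of boundary spectral data through
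\[d_k=\lambda_{1,k}-\lambda_{2,k},\qquad \delta_k=\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}\in[0,\infty].\]

We call $A_1$ and $A_2$ gauge equivalent if $A_2-A_1=\nabla\theta$ for some $\theta\in W^{1,2p}(\Omega,\R)$ with $e^{\ii\theta}=1$ on $\Gamma$. This implies $dA_1=dA_2$. Such a change of potential does not affect the boundary spectral data. We ask how small $d_k$ and $\delta_k$ must be, and for how many $k$, to force $A_1$, $A_2$ to be gauge equivalent and $V_1=V_2$.

\subsection{Borg-Levinson inverse spectral problems}
The one-dimensional theory goes back to Borg \cite{Bo} and Levinson \cite{Le}. In higher dimensions, the full data determine $V$ by Nachman, Sylvester and Uhlmann \cite{NSU} and Novikov \cite{No}. Isozaki \cite{I} showed that finitely many eigenpairs may be omitted. Magnetic operators were treated in \cite{KK,Se}, and potentials in $L^{n/2}$ in \cite{Po}.

Asymptotic data were considered by Choulli and Stefanov \cite{CS}. Since the work of Kavian, Kian and Soccorsi \cite{KKS}, the standard hypothesis has been
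\begin{equation}\label{old}
\lim_{k\to\infty}d_k=0,\qquad \sum_{k\geq1}\delta_k^2<\infty .
\end{equation}
Kian \cite{Ki} proved that \eqref{old} implies $dA_1=dA_2$ and $V_1=V_2$. He assumed that $\Gamma$ is $C^{1,1}$, $\R^n\setminus\Omega$ is connected, $A_j\in C^1(\overline\Omega)$, $V_j\in L^\infty(\Omega)$, and $A_1=A_2$ near $\Gamma$.

Bellassoued, Choulli, Dos Santos Ferreira, Kian and Stefanov \cite{BCDKS} extended this to simple manifolds by means of ray transforms, for $A_j\in W^{2,\infty}$ agreeing to first order on $\Gamma$. They still use \eqref{old} for $V$. For the magnetic field they only need
\[\sup_k k^{-t/n}|d_k|+\sum_k k^{-2t/n}\delta_k^2<\infty\quad\text{for some }t<1/2.\]
For $A_j=0$ and $n\geq3$, potentials in $L^{\max(2,3n/5)}$ are covered by \cite{BKMS}. In that class, Kian and Soccorsi \cite{KS} bound $\norm{V_1-V_2}_{H^{-1}}$ by $C(\limsup|d_k|)^{1/(n+2)}$ when $\sum\delta_k^2<\infty$. Choulli and Takase \cite{CT} treat $V_j\in L^{n/2}$ and Lipschitz $A_j$, for $n\geq5$ and full data. They leave open the cases of asymptotic data and of rougher magnetic potentials.

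Two recent works concern related problems. For the Robin Laplacian, Metidji and Mokhtari \cite{MM} bound the Fourier transform of $V_1-V_2$ by $|\Omega|\limsup|d_k|$, and in some cases identify the Robin coefficient without eigenvalue information. They too assume square summable trace differences. Feizmohammadi and Krupchyk \cite{FK} allow infinitely many missing eigenpairs on closed manifolds, with interior observations.

\subsection{Main results}
The upper density of $K\subset\mathbb N$ is $\limsup_{N}|K\cap[1,N]|/N$. For functions extended by zero we set $\norm{W}_{\dot H^{-1/2}}^2=\int_{\R^n}|\xi|^{-1}|\widehat W(\xi)|^2d\xi$. The sequence $(\lambda_{1,k})$ is always non-decreasing. In our first result the eigenpairs of $H_2$ may be listed in any order.

\begin{theorem}\label{T1}
Let $K\subset\mathbb N$ have upper density one.
\begin{enumerate}
\item[(i)] If $|d_k|+\delta_k=o(k^{1/n})$ along $K$, then $A_1$ and $A_2$ are gauge equivalent.
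\item[(ii)] If $\delta_k\to0$ along $K$ and $d_\infty:=\limsup_{K\ni k\to\infty}|d_k|<\infty$, then also
\begin{equation}\label{stab}
\norm{V_1-V_2}_{\dot H^{-1/2}}\leq d_\infty\norm{\one_\Omega}_{\dot H^{-1/2}}.
\end{equation}
\end{enumerate}
In particular, if $|d_k|+\delta_k\to0$ along $K$, then $dA_1=dA_2$ and $V_1=V_2$.
\end{theorem}

Thus the summability in \eqref{old} is replaced by mere convergence, and any set of eigenpairs of density zero may be discarded. For regular data $\norm{\psi_{j,k}}_{L^2(\Gamma)}$ is of order $k^{1/n}$, so (i) only asks that the relative error on the traces tend to zero. Theorem \ref{T1} contains the uniqueness results quoted above for the Dirichlet problem on bounded Euclidean domains. As far as uniqueness is concerned, it answers both questions of \cite{CT} in that setting. Estimate \eqref{stab} is Lipschitz and needs no a priori bound. It is an equality when $V_1-V_2$ is constant.

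Our second result uses no information on the eigenvalues.

\begin{theorem}\label{T2}
Let $\Gamma$ be $C^{1,1}$, $A_j\in W^{1,\infty}(\Omega,\R^n)$, $V_j\in L^\infty(\Omega,\R)$, and $A_1=A_2$ on $\Gamma$. Let both sequences of eigenvalues be non-decreasing. If
\begin{equation}\label{H}
\sum_{k\leq N}k^{2/n}\delta_k^2=o(N),\qquad N\to\infty,
\end{equation}
then $A_1$ and $A_2$ are gauge equivalent and $V_1-V_2$ is constant.
\end{theorem}

Condition \eqref{H} holds if $\delta_k=o(k^{-1/n})$. By Kronecker's lemma it also holds if $\sum\delta_k^2<\infty$. So in the theorem of \cite{Ki}, the first condition in \eqref{old} only serves to fix an additive constant.

The hypotheses of Theorem \ref{T1} are sharp in the following sense.

\begin{proposition}\label{P}
There are examples with smooth coefficients as follows.
\begin{enumerate}
\item[(a)] In a ball, $dA_1\neq dA_2$. One choice of eigenbases gives $d_k=0$ and $\delta_k=O(k^{1/n})$. Another gives $d_k=O(k^{1/n})$ and $\delta_k=0$.
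\item[(b)] In a cube, $A_j=0$, $V_1\neq V_2$ and $d_k=0$ for all $k$. For every sequence $\omega_k\to\infty$, we have $\delta_k\leq\omega_k$ on a set of density one.
\item[(c)] In a ball, for any given $\eps>0$, $A_j=0$ and $V_1-V_2$ is not constant. We have $d_k=O(1)$, $\delta_k=O(k^{-1/n})$, and $d_k\to0$ along a set of lower density at least $1-\eps$.
\end{enumerate}
\end{proposition}

The second choice in (a), and example (c), use the freedom to reorder the eigenpairs of $H_2$. We do not know whether \eqref{H} is optimal for the non-decreasing order, nor whether Theorem \ref{T2} holds without the assumption on $\Gamma$ that $A_1=A_2$. The variable metrics of \cite{BCDKS} are not treated here.

The works on asymptotic data cited above rely on Isozaki's representation formula. We instead compare the eigenfunctions directly. Extended by zero, $\phi_{1,k}-\phi_{2,k}$ solves an equation in all of $\R^n$ whose boundary source is $\psi_{1,k}-\psi_{2,k}$. Averaging over $k$ gives transport equations for Wigner measures, in the sense of \cite{GL,LP}, and these determine integrals of the coefficients along chords. Lieb's inequality for orthonormal functions \cite{Li} allows critical coefficients. Theorem \ref{T2} also uses a boundary identity of the type found by G\'erard and Leichtnam \cite{GL}, and boundary layer solutions at negative energy, which appear in \cite{MM} for the Robin coefficient.

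\subsection{Outline}
Section 2 collects the semiclassical tools. Section 3 gives two formulas for integrals along chords, from which Theorem \ref{T1} is deduced in Section 4. Theorem \ref{T2} is proved in Section 5 and Proposition \ref{P} in Section 6.

\section{Notations and preliminary results}

Functions on $\Omega$ are extended by zero, so that $b_j$ is defined on $H^1(\R^n)$. Elements of $H^{-1/2}(\Gamma)$ are regarded as elements of $H^{-1}(\R^n)$. Split $|A_j|^2+|V_j|$ into a bounded part and a part that is small in $L^p$. The Sobolev inequality then gives, for every $\eps>0$,
\begin{equation}\label{form}
\big|b_j(u,u)-\norm{\nabla u}_{L^2}^2\big|\leq\eps\norm{\nabla u}_{L^2}^2+C_\eps\norm{u}_{L^2}^2 .
\end{equation}
By the min-max principle and Weyl's law, $\lambda_{1,k}\sim R_0^2k^{2/n}$, where $|\Omega||B_{R_0}|=(2\pi)^n$ and $B_r=\{|\xi|<r\}$.

Let $N\to\infty$ along a sequence of integers and put $h=N^{-1/n}$. We pass to subsequences without comment. Let $H^s_h$ be $H^s(\R^n)$ with the norm $\norm{\langle hD\rangle^su}_{L^2}$. Define $L_j:H^1_h\to H^{-1}_h$ by $(L_ju,v)=(u,v)+h^2b_j(u,v)$, and put $L_0=1-h^2\Delta$. For small $h$ these operators are uniformly bounded and coercive.

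Fix $\ell>0$, put $R=R_0\ell^{1/n}$, and let $J=J_N\subset\mathbb N\cap[1,\ell N]$ satisfy $|J|/N\to\ell$. A \emph{family} is a sequence of linear maps $X:\C^J\to H^{-1}_h$. We write $\norm X_s$ for its norm as a map into $H^s_h$. A family is \emph{bounded} if $\norm X_{-1}=O(1)$. It is \emph{admissible} if it takes values in $H^1_0(\Omega)$ and $\norm X_1=O(1)$. We put $\rho_X=\sum_k|Xe_k|^2$, where $(e_k)$ is the canonical basis, and denote the Hilbert-Schmidt and trace norms by $\norm\cdot_\HS$ and $\norm\cdot_\tr$.

\begin{lemma}\label{lieb}
If $X$ is admissible and $W\in L^p(\Omega)$, then $\int|W|\rho_X\leq CN\norm X_1^2\norm W_{L^p}$.
\end{lemma}
\begin{proof}
Lieb's inequality \cite{Li} states that, for $g_1,\dots,g_q$ orthonormal in $L^2(\R^n)$ and $\mu>0$,
\[\Big\lVert\sum_i|(\mu^2-\Delta)^{-1/2}g_i|^2\Big\rVert_{L^{p'}}\leq C\mu^{n/p-2}q^{1/p'}.\]
Take $\mu=1/h$ and an orthonormal basis $(g_i)$ of the range of $\langle hD\rangle X$. Then $\rho_X$ is at most $h^{-2}\norm X_1^2$ times the above sum. Hence $\norm{\rho_X}_{L^{p'}}\leq CN\norm X_1^2$.
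\end{proof}

For $a\in C_0^\infty(\R^{2n})$, let $T_a=a^w(x,hD)$ be its Weyl quantization \cite{Z}. For finite rank operators $\gamma=\gamma_N$, we write $\gamma\wto m$ if $(2\pi h)^n\Tr(T_a\gamma)\to\langle m,a\rangle$ for all $a$. The limit of $XY^*$ is denoted by $m(X,Y)$. The next lemma lists standard properties of these Wigner limits \cite{GL,LP}.

\begin{lemma}\label{wig}
Let $X,Y$ be bounded families, $M=M_N$ matrices, and $r>0$.
\begin{enumerate}
\item[(i)] On $\R^n\times B_r$, $m(X,Y)$ is a function bounded by $C_r\limsup\norm X_{-1}\norm Y_{-1}$. If $\norm M_\tr=O(N)$, then $m(XM,Y)$ is a measure there, of mass at most $C_r\limsup N^{-1}\norm M_\tr\norm X_{-1}\norm Y_{-1}$.
\item[(ii)] If $X$ is admissible, then $m(X,Y)=0$ for $x\notin\Omega$, and
\[\int m(X,X)=\lim(2\pi h)^n\norm X_\HS^2,\qquad\int|\xi|^2m(X,X)\leq\liminf(2\pi h)^n\norm{hDX}_\HS^2.\]
\item[(iii)] If $X,Y$ are admissible and $\norm M=O(1)$, then
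\begin{gather*}
0\leq m(X,X)\leq\limsup\norm X_0^2,\qquad|m(X,Y)|^2\leq m(X,X)\,m(Y,Y),\\
m(XM,XM)\leq\big(\limsup\norm M^2\big)\,m(X,X).
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplying $X$ and $Y$ by $\langle hD\rangle^{-1}$ multiplies $m(X,Y)$ by $\langle\xi\rangle^{-2}$, so we may assume that they are bounded in $L^2$. The Weyl and anti-Wick quantizations of $a$ differ by $O(h)$ in norm. Hence $m(X,Y)$ is the weak limit of $(XY^*g_{x,\xi},g_{x,\xi})$, where the $g_{x,\xi}$ are normalized coherent states. This function is bounded by $\norm{XY^*}$, and its $L^1$ norm is at most $(2\pi h)^n\norm{XY^*}_\tr$. This gives (i). Statement (iii) follows from the Cauchy-Schwarz inequality and $XMM^*X^*\leq\norm M^2XX^*$. In (ii), the support of $X$ and its $H^1_h$ bound prevent any loss of mass, and the inequality follows from weak convergence.
\end{proof}

\begin{lemma}\label{calc}
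Let $X,Y$ be admissible, $F$ bounded, and $W\in L^p(\Omega)$. Let $\Theta:\C^J\to L^2(\Gamma)$ satisfy $\norm\Theta_\HS^2=o(N)$. Then
\begin{gather}
WXF^*\wto W\,m(X,F),\qquad \Theta F^*\wto0,\label{c1}\\
h^{-1}(L_j-L_0)XF^*\wto2\xi\cdot A_j\,m(X,F),\label{c2}\\
h^{-1}(L_iXY^*-XY^*L_j)\wto\big(-2\ii\,\xi\cdot\nabla_x+2\xi\cdot(A_i-A_j)\big)m(X,Y).\label{c3}
\end{gather}
\end{lemma}
\begin{proof}
The family $T_a^*F$ is bounded in every $H^s_h$. By the Sobolev embedding, for each $x$ the linear form $c\mapsto(T_a^*Fc)(x)$ has norm at most $Ch^{-n/2}$. The same holds with $hDT_a^*F$. In other words,
\[\rho_{T_a^*F}(x)+\rho_{hDT_a^*F}(x)\leq CN,\qquad x\in\R^n.\]
Therefore $|\Tr(T_a\Theta F^*)|\leq CN^{1/2}\norm\Theta_\HS=o(N)$. Using Lemma \ref{lieb}, we also obtain
\begin{gather*}
|\Tr(T_aWXF^*)|\leq CN^{1/2}\int|W|\rho_X^{1/2}\leq CN\norm W_{L^p},\\
|\Tr(T_a(A_j\cdot hD+hD\cdot A_j)XF^*)|\leq CN\norm{A_j}_{L^2}.
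\end{gather*}
We have $h^{-1}(L_j-L_0)=A_j\cdot hD+hD\cdot A_j+h(|A_j|^2+V_j)$. By density, it is thus enough to check the remaining limits in \eqref{c1} and \eqref{c2} for smooth coefficients, where they follow from the symbolic calculus. Finally, \eqref{c3} follows from \eqref{c2}, its adjoint, and $[T_a,L_0]=\ii hT_{2\xi\cdot\nabla_xa}$.
\end{proof}

Define $E_je_k=\phi_{j,k}$ and $\Psi_je_k=\psi_{j,k}$ for $k\in J$, and put
\[Z_j={\rm diag}(1+h^2\lambda_{j,k}),\qquad\bd={\rm diag}(d_k),\qquad\Psi=\Psi_1-\Psi_2.\]
Then \eqref{green} reads
\begin{equation}\label{eig}
L_jE_j-E_jZ_j=h^2\Psi_j,\qquad Z_1-Z_2=h^2\bd .
\end{equation}
We shall always have $h^2\norm\bd\to0$. Then $E_j$ is admissible, $Z_j^{\pm1}$ is bounded, and $h^2\Psi_j$ is a bounded family supported in $\Gamma$. Consequently, terms containing $\Psi_j$ are $O(h^\infty)$ when tested against symbols supported in $\Omega\times\R^n$.

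\begin{lemma}\label{weyl}
We have $m(E_j,E_j)=\one_{\Omega\times B_R}$ and $(2\pi h)^n\norm{hDE_j}_\HS^2\to\int_{\Omega\times B_R}|\xi|^2$.
\end{lemma}
\begin{proof}
By \eqref{form}, $\norm{hD\phi_{j,k}}_{L^2}^2=h^2\lambda_{1,k}+o(1)$ uniformly on $J$. Weyl's law then gives the second claim. The function $m=m(E_j,E_j)$ satisfies $0\leq m\leq\one_\Omega$ and $\int m=(2\pi)^n\ell=|\Omega||B_R|$. By Lemma \ref{wig}(ii),
\[\int(|\xi|^2-R^2)(m-\one_{\Omega\times B_R})\leq0 .\]
The integrand is nonnegative, so it vanishes.
\end{proof}

A \emph{chord} is a connected component of the intersection of a line with $\Omega$. Apply the area formula to the orthogonal projection of $\Gamma$ along a given direction. It shows that almost every line in that direction meets $\Gamma$ at finitely many points, at each of which $\Gamma$ has a tangent plane transversal to the line. At each such point the line passes between $\Omega$ and $\R^n\setminus\overline\Omega$.

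\begin{lemma}\label{chord}
Let $u,m$ be bounded functions on $\R^n\times B_R$ with $|u|^2\leq Cm$ and $m=0$ for $x\notin\Omega$. Assume that $\xi\cdot\nabla_xm\in L^1(\R^n\times B_R)$, and that the derivative $\xi\cdot\nabla_xu$, taken in $\Omega\times B_R$, is integrable there. Then, for a.e. $\xi\in B_R$ and a.e. chord $I$ parallel to $\xi$, the function $u(\cdot,\xi)$ is absolutely continuous on $\overline I$ and vanishes at both ends.
\end{lemma}
\begin{proof}
By Fubini's theorem, for a.e. $\xi$ and a.e. line parallel to $\xi$, $m$ is absolutely continuous on the whole line and $u$ is absolutely continuous on each chord. Each end of a chord borders an interval where $m=0$. So $m$, and hence $u$, tends to zero there.
\end{proof}

\section{Representation formulas}

\subsection{A formula for $A_1-A_2$}

\begin{proposition}\label{mag}
Assume that $h\norm\bd\to0$ and $h^2\norm\Psi_\HS^2=o(N)$. Then
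\begin{equation}\label{hol}
\int_I(A_1-A_2)\cdot dx\in2\pi\Z\qquad\text{for a.e. chord }I.
\end{equation}
If $A_1=A_2$, then $m(E_1-E_2,E_1-E_2)=0$.
\end{proposition}
\begin{proof}
Put $w=E_1-E_2$. By \eqref{eig}, $L_1w-wZ_1=hF$ with
\[F=h\Psi+hE_2\bd-h^{-1}(L_1-L_2)E_2.\]
Hence $h^{-1}(L_1ww^*-ww^*L_1)=Fw^*-wF^*$. By Lemma \ref{calc}, $Fw^*\wto-2\xi\cdot(A_1-A_2)m(E_2,w)$. It follows from \eqref{c3} that $\xi\cdot\nabla_xm(w,w)\in L^1(\R^n\times B_R)$.

Next, let $m_{12}=m(E_1,E_2)$. We have
\[h^{-1}(L_1E_1E_2^*-E_1E_2^*L_2)=hE_1\bd E_2^*+h\Psi_1E_2^*-hE_1\Psi_2^*,\]
so that
\[\xi\cdot\nabla_xm_{12}=-\ii\,\xi\cdot(A_1-A_2)\,m_{12}\qquad\text{in }\Omega\times\R^n.\]
By Lemma \ref{weyl}, $u=m(w,E_2)$ equals $m_{12}-1$ on $\Omega\times B_R$. Moreover $|u|^2\leq m(w,w)$. By Lemma \ref{chord}, $m_{12}=1$ at both ends of a.e. chord. Integrating the transport equation gives \eqref{hol}. If $A_1=A_2$, it gives $m_{12}=\one_{\Omega\times B_R}$, and so $m(w,w)=0$.
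\end{proof}

\subsection{A formula for $V_1-V_2$}

\begin{proposition}\label{el}
Assume that $A_1=A_2$, $\norm\bd=O(1)$ and $\norm\Psi_\HS^2=o(N)$. Put $W=V_1-V_2$ and $\overline d=m(E_1\bd,E_1)$. Then, for a.e. $\xi\in B_R$ and a.e. chord $I$ parallel to $\xi$,
\begin{equation}\label{ray}
\int_IW\,ds=\int_I\overline d(\cdot,\xi)\,ds .
\end{equation}
\end{proposition}

The natural unknown is now $(E_1-E_2)/h$, for which we have no uniform bound. We therefore truncate its large singular values, in a way that is compatible with the equation.

\begin{proof}
Write $L=L_1$, $Z=Z_1$ and $w=(E_1-E_2)/h$. By \eqref{eig},
\begin{equation}\label{w}
w=(Lw-hf)Z^{-1},\qquad f=\Psi+f_0,\qquad f_0=E_2\bd-WE_2 .
\end{equation}
Let $\eps$ run through a sequence in $(0,1)$ tending to zero. Define
\[S=w^*Lw\geq0,\qquad Q=(1+\eps S)^{-1},\qquad X=\eps^{1/2}wQ^{1/2},\]
\[v=XQ^{1/2},\qquad M=X^*f_0 .\]
Since $X^*LX=1-Q\leq1$, the families $X$ and $v$ are admissible, and $LX$ and $Lv$ are bounded, uniformly in $\eps$. Below, the constants $C$ and $C_r$ do not depend on $\eps$.

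For $t\in\mathbb N$, put $W_t=W\one_{\{|W|>t\}}$ and $M=M_t-X^*W_tE_2$. By Lemma \ref{lieb},
\begin{equation}\label{M}
\begin{gathered}
\norm{M_t}\leq Ct,\qquad\norm{M_t}_\tr\leq CtN^{1/2}\norm X_\HS,\\
\norm{X^*W_tE_2}_\tr\leq CN\norm{W_t}_{L^p}.
\end{gathered}
\end{equation}
In particular $\norm M_\tr\leq CN$. Consider the Wigner limit of a product of $M$ or $M^*$ with bounded matrices, placed between two bounded families. By \eqref{M} and Lemma \ref{wig}(i), on $\R^n\times B_r$ it is a limit in total variation of integrable functions. So it is an integrable function there.

As $w$ takes values in $H^1_0(\Omega)$, we have $w^*\Psi=0$. Thus \eqref{w} gives
\begin{equation}\label{S}
SZ^{-1}=w^*w+hw^*f_0Z^{-1}.
\end{equation}
Subtracting the adjoint and using $[Q,Z^{-1}]=-\eps Q[S,Z^{-1}]Q$, we get
\begin{equation}\label{Q}
[Q,Z^{-1}]=-\eps h\,Q\big(w^*f_0Z^{-1}-Z^{-1}f_0^*w\big)Q .
\end{equation}

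\emph{Step 1: an equation in the whole space.} Let $\gamma=XX^*=\eps wQw^*$. In $L\gamma$ and $\gamma L$, replace the factor $w$ that is not next to $L$ using \eqref{w}. This gives
\[L\gamma-\gamma L=\eps Lw[Q,Z^{-1}](Lw)^*+\eps h\big(fZ^{-1}Q(Lw)^*-LwQZ^{-1}f^*\big).\]
By \eqref{Q}, it follows that
\[h^{-1}(L\gamma-\gamma L)=\eps^{1/2}\big(F(Lv)^*-LvF^*\big),\qquad F=(\Psi+f_0-LXM)Z^{-1}.\]
Put $m_\eps=m(X,X)$. By Lemma \ref{calc} and the remark after \eqref{M}, the derivative $\xi\cdot\nabla_xm_\eps$ is a function, and
\begin{equation}\label{meps}
\norm{\xi\cdot\nabla_xm_\eps}_{L^1(\R^n\times B_r)}\leq C_r\eps^{1/2},\qquad r>0.
\end{equation}

\emph{Step 2: the truncation is small.} Since $m_\eps=0$ for $x\notin\Omega$, integration along lines gives $|\xi|\int m_\eps\,dx\leq C\int|\xi\cdot\nabla_xm_\eps|\,dx$. We also have $m_\eps\leq C$ and $\int|\xi|^2m_\eps\leq C$. Splitting at $|\xi|=1/r$ and $|\xi|=r$, we find
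\[\int m_\eps\leq Cr^{-n}+rC_r\eps^{1/2}+Cr^{-2}.\]
Hence $\lim_{\eps\to0}\lim_NN^{-1}\norm X_\HS^2=0$. Multiplying \eqref{S} on the left by $\eps Q$ and taking traces gives
\[\Tr\big((1-Q)Z^{-1}\big)=\norm X_\HS^2+O(hN).\]
Here $1-Q\geq0$ and $Z^{-1}\geq1/C$. Together with \eqref{M}, this proves
\begin{equation}\label{small}
\lim_{\eps\to0}\limsup_NN^{-1}\big(\norm{1-Q}_\tr+\norm M_\tr\big)=0 .
\end{equation}

\emph{Step 3: an equation in $\Omega$.} For fixed $\eps$, the family $\tilde w=wQ=\eps^{-1/2}v$ is admissible. By \eqref{w}, $L\tilde wZ^{-1}-\tilde w=hfZ^{-1}Q+Lw[Q,Z^{-1}]$. With \eqref{Q}, this becomes $L\tilde w-\tilde wZ=h(f+F')$, where
\[F'=-fP-LXMZ^{-1}QZ+LvZ^{-1}M^*Q^{1/2}Z,\qquad P=Z^{-1}(1-Q)Z .\]
Therefore
\[h^{-1}(L\tilde wE_1^*-\tilde wE_1^*L)=(f+F')E_1^*-h\tilde w\Psi_1^*.\]
By Proposition \ref{mag}, $E_2$ may be replaced by $E_1$ in Wigner limits. Hence $fE_1^*\wto\overline d-W$ on $\Omega\times B_R$, by \eqref{c1} and Lemma \ref{weyl}.

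The limit $r_\eps$ of $F'E_1^*$ is integrable on $\Omega\times B_R$, and we claim that it tends to zero in $L^1(\Omega\times B_R)$ as $\eps\to0$. The term containing $\Psi$ has limit zero by \eqref{c1}. The terms containing $M$, $M^*$ or $\bd$ are controlled by \eqref{small} and Lemma \ref{wig}(i). The remaining term is $W\,m(E_2P,E_1)$. Its second factor is uniformly bounded and tends to zero in $L^1$, while $W$ is integrable. This proves the claim.

Thus $u_\eps=m(\tilde w,E_1)$ satisfies
\[-2\ii\,\xi\cdot\nabla_xu_\eps=\overline d-W+r_\eps\quad\text{in }\Omega\times B_R,\qquad|u_\eps|^2\leq\eps^{-1}m_\eps .\]
By \eqref{meps} and Lemma \ref{chord}, $\int_I(\overline d-W+r_\eps)\,ds=0$ for a.e. $\xi$ and a.e. chord $I$ parallel to $\xi$. Letting $\eps\to0$ gives \eqref{ray}.
\end{proof}

\section{Proof of the main result}

For $g\in L^1(\Omega)$, $\omega\in\mathbb S^{n-1}$ and $y\in\omega^\perp$, put $\mathcal X_\omega g(y)=\int_\R g(y+s\omega)\,ds$. Its Fourier transform is the restriction of $\widehat g$ to $\omega^\perp$. Moreover, for $\Phi\geq0$,
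\begin{equation}\label{slice}
\int_{\mathbb S^{n-1}}\int_{\omega^\perp}\Phi(\eta)\,d\eta\,d\omega=|\mathbb S^{n-2}|\int_{\R^n}\Phi(\eta)|\eta|^{-1}d\eta .
\end{equation}

\begin{lemma}\label{gauge}
If \eqref{hol} holds, then $A_1$ and $A_2$ are gauge equivalent. Moreover, the operator $(D+A_1)^2+V_2$ has the same boundary spectral data as $H_2$.
\end{lemma}
\begin{proof}
Let $A=A_2-A_1\in L^2(\R^n)$ and $f_\omega=\mathcal X_\omega(\omega\cdot A)$. For a.e. $\omega$, the function $f_\omega$ takes values in $2\pi\Z$, and $\int|\eta||\widehat{f_\omega}|^2d\eta<\infty$ by \eqref{slice}. Integer valued functions in $H^{1/2}$ are known to be constant \cite{BBM}, and we recall the argument. For $z\in\omega^\perp$, dominated convergence gives $\norm{f_\omega(\cdot+z/q)-f_\omega}_{L^2}^2=o(1/q)$ as $q\to\infty$. Hence
\[\norm{f_\omega(\cdot+z)-f_\omega}_{L^1}\leq q\norm{f_\omega(\cdot+z/q)-f_\omega}_{L^1}\leq q\norm{f_\omega(\cdot+z/q)-f_\omega}_{L^2}^2\to0 .\]
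Since $f_\omega$ has compact support, it vanishes.

By continuity, $\omega\cdot\widehat A(\eta)=0$ whenever $\omega\perp\eta$. This means that $dA=0$ in $\R^n$. So $A=\nabla\theta$, with $\theta\in W^{1,2p}(\R^n,\R)$ vanishing outside a ball. Along a.e. line, $\theta$ is constant between chords and changes by an element of $2\pi\Z$ across each chord. Thus $e^{\ii\theta}=1$ a.e. outside $\Omega$.

Multiplication by $e^{\ii\theta}$ is therefore an automorphism of $H^1(\R^n)$ that preserves traces on $\Gamma$. We have $(D+A_1)e^{\ii\theta}=e^{\ii\theta}(D+A_2)$. By \eqref{green}, the functions $e^{\ii\theta}\phi_{2,k}$ are eigenfunctions of $(D+A_1)^2+V_2$ with data $(\lambda_{2,k},\psi_{2,k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $N\to\infty$ along a sequence such that $|K\cap[1,N]|/N\to1$. Take $\ell=1$ and $J=K\cap[\sqrt N,N]$.

In case (i), $h\max_J(|d_k|+\delta_k)\to0$. So Proposition \ref{mag} and Lemma \ref{gauge} apply.

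In case (ii), the hypothesis of (i) holds, so by Lemma \ref{gauge} we may assume that $A_1=A_2$. We have $\norm\Psi_\HS^2=o(N)$ and $\limsup\norm\bd\leq d_\infty$. Hence $|\overline d|\leq d_\infty$ by Lemma \ref{wig}(iii). Summing \eqref{ray} over the chords of a line gives
\[|\mathcal X_\omega(V_1-V_2)|\leq d_\infty\,\mathcal X_\omega\one_\Omega\qquad\text{a.e.}\]
Square this inequality and integrate over all lines. Plancherel's formula and \eqref{slice} yield \eqref{stab}.
\end{proof}

\section{Uniqueness without eigenvalues}

In this section the hypotheses of Theorem \ref{T2} are in force. Adding a constant to both $V_j$, we assume that $\lambda_{j,k}\geq1$. We have
\begin{equation}\label{apriori}
\norm{\phi_{j,k}}_{H^2(\Omega)}\leq Ck^{2/n},\qquad\norm{\psi_{j,k}}_{L^2(\Gamma)}\leq Ck^{1/n},\qquad|d_k|\leq Ck^{1/n}.
\end{equation}
These follow respectively from elliptic regularity \cite{Gr}, from Rellich's identity with a Lipschitz extension of $\nu$, and from the min-max principle. If $A_1=A_2$, the min-max principle gives $|d_k|\leq\norm{V_1-V_2}_{L^\infty}$.

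Let $c_k=c_k(h)$ be real weights with $|c_k|\leq C(1+hk^{1/n})$. Take $J=\mathbb N\cap[1,\ell N]$ and put $\overline c=m(E_1{\rm diag}(c_k),E_1)$ on $\Omega\times B_R$. By Lemmas \ref{wig} and \ref{weyl}, the indices $\ell'N<k\leq\ell N$ contribute only to the shell $R_0\ell'^{1/n}\leq|\xi|\leq R_0\ell^{1/n}$. So $\overline c$ does not depend on $\ell$. It is a function on $\Omega\times\R^n$ with $|\overline c|\leq C\langle\xi\rangle$. For the same reason, if $g$ is continuous, multiplying $c_k$ by $g(h^2\lambda_{1,k})$ multiplies $\overline c$ by $g(|\xi|^2)$.

By \eqref{eig} and \eqref{c3}, $\xi\cdot\nabla_x\overline c=0$ in $\Omega\times\R^n$. Thus $\overline c(\cdot,\xi)$ is constant on chords parallel to $\xi$. This defines $\overline c(x,\xi)$ for a.e. $(x,\xi)\in\Gamma\times\R^n$.

Fix a Lebesgue point $x_0$ of the map $\Gamma\ni x\mapsto\overline c(x,\cdot)\in L^1_{\rm loc}(\R^n)$. Choose Cartesian coordinates with $x_0=0$ in which $\Omega$ is locally $\{x_n>\varphi(x')\}$, with $\nabla\varphi(0)=0$. The change of variables $y=(x',x_n-\varphi(x'))$ preserves volume. It turns $\Delta$ into $\partial_iG^{ij}\partial_j$, with summation over repeated indices, where $G=G(y')$ is Lipschitz and $G(0)={\rm Id}$. On $\Gamma$ we have $d\sigma=(G^{nn})^{1/2}dy'$ and $\partial_\nu\phi_{j,k}=-(G^{nn})^{1/2}\partial_n\phi_{j,k}$.

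Let $\chi,\beta\in C_0^\infty(\R^{n-1},\R)$ with $\int\chi^2=1$. For small $r>0$ put
\[\chi_r=\chi(\cdot/r),\qquad\B=\chi_r\,\beta(hD')\,\chi_r .\]
The operator $\B$ is selfadjoint on $L^2(dy')$, whose scalar product we denote by $(\cdot,\cdot)'$. The following lemma adapts a boundary identity of \cite{GL}.

\begin{lemma}\label{flux}
The function $\overline c(x_0,\xi)$ is even in $\xi_n$. If $g$ is continuous on $[0,\infty)$ and $|g(s)|\leq C(1+s)^{-n-2}$, then
\begin{multline*}
\lim_{r\to0}\lim_{h\to0}r^{1-n}(2\pi h)^n\sum_{k\geq1}c_k\,g(h^2\lambda_{1,k})\,h^2(\B\psi_{1,k},\psi_{1,k})'\\
=2\int\xi_n^2\beta(\xi')g(|\xi|^2)\overline c(x_0,\xi)\,d\xi .
\end{multline*}
\end{lemma}
\begin{proof}
Fix $r$. By \eqref{apriori}, the contribution of $k>\ell N$ tends to zero as $\ell\to\infty$, uniformly in $h$. So for the limit in $h$ we may assume that $g$ has compact support.

Write $\phi=\phi_{1,k}$ and $\lambda=\lambda_{1,k}$. Let $\zeta(y_n)$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ for $y_n\geq t$. Let $\epsilon_k$ be the $L^2$ norm of $(\phi,h\nabla\phi)$ on the layer $\{y'\in\operatorname{supp}\chi_r,\ 0<y_n<t\}$. Pointwise, we have
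\[h^2(\partial_iG^{ij}\partial_j+\lambda)\phi=h\,O(|\phi|+|h\nabla\phi|).\]
Pair this equation with $\zeta\B\partial_n\phi$ and take the real part. Then pair it with $h^{-1}\zeta\B\phi$ and take the imaginary part. Use $[G^{ij},\B]=O(h)$, which follows from Schur's test, together with $[\partial_i,\B]=O(1)$ and $h^2\norm\phi_{H^2}=O(1)$. Integration by parts gives
\begin{align*}
h^2(\B\psi_{1,k},\psi_{1,k})'=-\int\zeta'\re\Big[&2(G^{nj}h\partial_j\phi,\B h\partial_n\phi)'-(G^{ij}h\partial_j\phi,\B h\partial_i\phi)'\\
&+h^2\lambda(\phi,\B\phi)'\Big]dy_n+O(\epsilon_k+h)
\end{align*}
and
\[\int\zeta'\im(G^{nj}h\partial_j\phi,\B\phi)'\,dy_n=O(\epsilon_k),\]
with constants independent of $t$.

Multiply by $(2\pi h)^nc_kg(h^2\lambda)$, sum over $k$, and let $h\to0$. By Lemma \ref{weyl}, no energy escapes to high frequencies or to $\Gamma$, so the errors contribute $O(t^{1/2})$. Wigner limits transform as functions on the cotangent bundle under $C^1$ changes of variables \cite[\S1]{GL}. Let $\eta$ be the covariable of $y$, so that $G\eta\cdot\eta=|\xi|^2$. The last two terms in the bracket then cancel in the limit.

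Now let $t\to0$. Since $\overline c$ is constant on chords, it converges to its boundary value in $L^1_{\rm loc}$ as $y_n\to0$. We obtain
\begin{gather*}
\lim_{h\to0}(2\pi h)^n\sum_kc_k\,g(h^2\lambda_{1,k})h^2(\B\psi_{1,k},\psi_{1,k})'=2\int_{y_n=0}(G\eta)_n\eta_n\,\chi_r^2\beta(\eta')g(|\xi|^2)\overline c\,dy'd\eta,\\
\int_{y_n=0}(G\eta)_n\,\chi_r^2\beta(\eta')g(|\xi|^2)\overline c\,dy'd\eta=0 .
\end{gather*}
Divide by $r^{n-1}$ and let $r\to0$. The first identity gives the stated formula. The second gives $\int\xi_n\beta(\xi')g(|\xi|^2)\overline c(x_0,\xi)\,d\xi=0$ for all $\beta$ and $g$. Hence $\overline c(x_0,\cdot)$ is even in $\xi_n$.
\end{proof}

\begin{lemma}\label{layer}
\begin{enumerate}
\item[(i)] If $c_k=hd_k$, then $\overline c(x_0,\cdot)=0$.
\item[(ii)] If $A_1=A_2$ and $c_k=d_k$, then $\overline c(x_0,\xi)$ depends only on $|\xi_n|$.
\end{enumerate}
\end{lemma}
\begin{proof}
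Put $\alpha=2$ in case (i) and $\alpha=3$ in case (ii). In this proof the forms $b_j$ are integrals over $\Omega$. For $\eta\in\R^{n-1}$ and $\re\mu>0$, let $u_j(\mu)\in H^1(\Omega)$ solve
\[h^2\big((D+A_j)^2+V_j\big)u_j+\mu u_j=0\ \text{ in }\Omega,\qquad u_j=f:=(G^{nn})^{-1/2}\chi_re^{\ii\eta\cdot y'/h}\ \text{ on }\Gamma.\]
Set $\mathcal E_j(\mu)=h^2\langle(\partial_\nu+\ii A_j\cdot\nu)u_j(\mu),f\rangle$. This function is holomorphic in $\mu$. Green's formula and Parseval's identity give
\begin{gather}
\mathcal E_1(\mu)-\mathcal E_2(\mu)=h^2(b_1-b_2)\big(u_1(\mu),u_2(\overline\mu)\big),\label{E1}\\
\mathcal E_j'(\mu)=\big(u_j(\mu),u_j(\overline\mu)\big)=h^4\sum_k\frac{|\langle\psi_{j,k},f\rangle|^2}{(h^2\lambda_{j,k}+\mu)^2}.\label{E2}
\end{gather}
We evaluate $\mathcal E_1-\mathcal E_2$ using each of these formulas.

First let $\kappa=(|\eta|^2+\mu)^{1/2}$ and $\Phi=f(y')\zeta(y_n)e^{-\kappa y_n/h}$, where $\zeta$ is a fixed cutoff as above. As $h\to0$, the norm of $\Phi$ in $H^1_h(\Omega)$ is $O((hr^{n-1})^{1/2})$, and $h\nabla_y\Phi=(\ii\eta,-\kappa)\Phi$ up to a relative error $o(1)$ in $L^2$. Moreover $G={\rm Id}+O(r)$ on the support of $\Phi$. An integration by parts shows that, for $v\in H^1_0(\Omega)$,
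\[|h^2b_j(\Phi,v)+\mu(\Phi,v)|\leq(Cr+o(1))(hr^{n-1})^{1/2}\norm v_{H^1_h}.\]
By coercivity, $\norm{u_j-\Phi}_{H^1_h(\Omega)}\leq(Cr+o(1))(hr^{n-1})^{1/2}$. Insert this in \eqref{E1}. In case (i), use also $|A_1-A_2|\leq Cy_n$ on the support of $\Phi$. We find
\begin{equation}\label{om}
h^{-\alpha}r^{1-n}(\mathcal E_1-\mathcal E_2)=\omega_{h,r}(|\eta|^2+\mu)+O(r)+o(1),
\end{equation}
locally uniformly in $\eta$ and $\mu$. Here $\omega_{h,r}=0$ in case (i). In case (ii), with $W=V_1-V_2$ written in the variables $y$,
\[\omega_{h,r}(z)=\int_0^\infty\!\!\int W(ry',ht)\chi(y')^2e^{-2t\sqrt z}\,dy'dt .\]
By Montel's theorem, letting $h\to0$ and then $r\to0$ along subsequences, $\omega_{h,r}$ converges to a function $\omega$ holomorphic in $\re z>0$. By Cauchy's estimates, \eqref{om} may be differentiated in $\mu$.

Now let $\mu>0$ and $g(s)=(s+\mu)^{-n-2}$. By Plancherel's formula,
\[\int\beta(\eta)|\langle\psi,f\rangle|^2d\eta=(2\pi h)^{n-1}(\B\psi,\psi)'.\]
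So \eqref{E2} gives, with a constant $C_n\neq0$,
\[\int\beta(\eta)\,\partial_\mu^{n+1}\mathcal E_j\,d\eta=C_nh^{n+3}\sum_kg(h^2\lambda_{j,k})(\B\psi_{j,k},\psi_{j,k})'.\]
By \eqref{H} and the Cauchy-Schwarz inequality, $\sum_{k\leq N}k^{1/n}\delta_k=o(N)$. In view of \eqref{apriori}, replacing $\psi_{2,k}$ by $\psi_{1,k}$ therefore changes the right-hand side by $o(h^3)$. Taylor's formula and \eqref{apriori} then yield
\[h^{-\alpha}\int\beta(\eta)\,\partial_\mu^{n+1}(\mathcal E_1-\mathcal E_2)\,d\eta=C_nh^n\sum_kc_k\,g'(h^2\lambda_{1,k})\,h^2(\B\psi_{1,k},\psi_{1,k})'+o(1).\]
Compare this with \eqref{om}, using Lemma \ref{flux}. Since $\beta$ is arbitrary, there is $C_n'\neq0$ such that, for a.e. $\xi'$,
\[\int_0^\infty\frac{t^2\,\overline c(x_0,\xi',t)}{(t^2+z)^{n+3}}\,dt=C_n'\,\omega^{(n+1)}(z),\qquad z>|\xi'|^2 .\]
The left-hand side is an iterated Laplace transform, so its values for large $z$ determine $\overline c(x_0,\xi',\cdot)$. The right-hand side does not depend on $\xi'$, and it vanishes in case (i).
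\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{The magnetic potential.} Take $c_k=hd_k$ and $J=\{1,\dots,N\}$. By Lemma \ref{layer}(i), $\overline c$ vanishes on $\Gamma\times\R^n$, and hence on a.e. chord. Exchanging the roles of the two operators, we get
\begin{equation}\label{zero}
m(E_j{\rm diag}(c_k),E_j)=0,\qquad j=1,2 .
\end{equation}
This concerns only the first moment of $c_k$. To reach the second, we use Rellich's identity
\[2\re(\Delta\phi,x\cdot\nabla\phi)=(n-2)\norm{\nabla\phi}_{L^2}^2+\int_\Gamma(x\cdot\nu)|\partial_\nu\phi|^2d\sigma,\qquad\phi\in H^2(\Omega)\cap H^1_0(\Omega).\]
Take $\phi=\phi_{j,k}$ and insert the eigenvalue equation. The magnetic term with two derivatives is $\re(A_j\cdot D\phi,x\cdot\nabla\phi)$. It involves only the expressions
\[\partial_i\phi\,\partial_l\overline\phi-\partial_l\phi\,\partial_i\overline\phi=\partial_l(\overline\phi\,\partial_i\phi)-\partial_i(\overline\phi\,\partial_l\phi),\]
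so one derivative can be moved onto the Lipschitz coefficient. Hence there is $U_j\in L^\infty(\Omega,\C^n)$, independent of $k$, such that
\[2\lambda_{j,k}=\int_\Gamma(x\cdot\nu)|\psi_{j,k}|^2d\sigma+\re(U_j\cdot D\phi_{j,k},\phi_{j,k})+O(1).\]
Subtract these identities for $j=1,2$, multiply by $hc_k/N$, and sum over $k\leq N$. The boundary terms contribute $O(hN^{-1}\sum_{k\leq N}k^{1/n}\delta_k)=o(1)$. The terms containing $U_j$ tend to zero by \eqref{zero}. Indeed, Lemma \ref{lieb} allows us to approximate $U_j$ in $L^{2p}$ by smooth functions, and no energy escapes to high frequencies. Therefore
\[N^{-1}\sum_{k\leq N}(hd_k)^2\to0 .\]
We can thus choose $J\subset[1,N]$ with $|J|/N\to1$ and $h\norm\bd\to0$. By \eqref{H}, $\norm\Psi_\HS^2=o(N)$. Proposition \ref{mag} and Lemma \ref{gauge} show that $A_1$ and $A_2$ are gauge equivalent. From now on we may assume that $A_1=A_2$.

\emph{The electric potential.} Take $c_k=d_k$, which is now bounded. Apply Proposition \ref{el} with $J=\mathbb N\cap[1,\ell N]$ for each $\ell\in\mathbb N$. It shows that $\overline c(x,\xi)$ is the mean of $W=V_1-V_2$ over the chord through $x$ parallel to $\xi$. In particular $\overline c$ is homogeneous of degree zero in $\xi$. By Lemma \ref{layer}(ii), it follows that $\overline c(x,\xi)=\tau(x)$ a.e. on $\Gamma\times\R^n$, for some function $\tau$. So the mean of $W$ over a.e. chord equals the value of $\tau$ at either end.

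Call $(x_0,x_1)\in\Gamma^2$ regular if these points are the ends of a chord transversal to $\Gamma$ at both. This condition is open, and near a regular pair the measure on chords is equivalent to $d\sigma\otimes d\sigma$. Hence $\tau$ is a.e. equal to one and the same constant near $x_0$ and near $x_1$. By Sard's theorem, every $x_0\in\Gamma$ belongs to a regular pair. So $\tau$ is locally constant.

Let $\tau_0$ be one of its values, and suppose that $\{\tau\neq\tau_0\}$ is not empty. A shortest path in $\overline\Omega$ from $\{\tau=\tau_0\}$ to $\{\tau\neq\tau_0\}$ meets $\Gamma$ only at its ends. It is therefore a chord normal to $\Gamma$ at both ends, and its ends form a regular pair. This is a contradiction. Thus $\tau=\tau_0$, and $\mathcal X_\omega(W-\tau_0\one_\Omega)=0$ for a.e. $\omega$. We conclude that $W=\tau_0$ in $\Omega$.
\end{proof}

\section{Optimality}

\begin{proof}[Proof of Proposition \ref{P}]
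(a) In the unit ball, let $A_1=-A_2=(-x_2,x_1,0,\dots,0)$ and $V_j=0$. Then $H_2$ is the complex conjugate of $H_1$. The choice $\phi_{2,k}=\overline{\phi_{1,k}}$ gives $d_k=0$, and $\delta_k=O(k^{1/n})$ by the trace bound in \eqref{apriori}.

On the other hand, $H_1$ and $H_2$ are equal to $-\Delta+x_1^2+x_2^2\pm2\mathcal L$, where $\mathcal L=x_1D_2-x_2D_1$ commutes with $-\Delta+x_1^2+x_2^2$. A common eigenbasis $(\phi_k)$ gives $\delta_k=0$ and $d_k=4(\mathcal L\phi_k,\phi_k)=O(k^{1/n})$.

(b) In $(0,\pi)^n$, let $V_1=-V_2=\cos x_1$. Let $y_a$, $a\geq1$, be the normalized Dirichlet eigenfunctions of $-\partial_s^2+\cos s$ on $(0,\pi)$, with $y_a'(0)>0$. Those of $-\partial_s^2-\cos s$ are $\tilde y_a(s)=(-1)^{a+1}y_a(\pi-s)$, with the same eigenvalues. The classical Sturm-Liouville asymptotics give
\[y_a,\ \tilde y_a=\sqrt{2/\pi}\,\sin(as)+O(1/a),\qquad y_a'(0)\sim\sqrt{2/\pi}\,a .\]
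Also $y_a'(\pi)^2-y_a'(0)^2=\int_0^\pi y_a^2\sin s\,ds=O(1)$. Hence $y_a'-\tilde y_a'=O(1/a)$ at both endpoints.

Use the product eigenfunctions obtained by multiplying $y_a(x_1)$ and $\tilde y_a(x_1)$ by the same sines in the other variables. Then $d_k=0$ and $\delta_k\leq Ck^{1/n}/a_k$, where $a_k$ is the first index of the $k$-th eigenfunction. By counting lattice points, $\{k:a_k\leq\eps k^{1/n}\}$ has upper density $O(\eps)$. So $\{k:\delta_k>\omega_k\}$ has density zero.

(c) In the unit ball, let $V_1=0$. Let $V_2=V\not\equiv0$ be smooth and radial, with $0\leq V\leq1$ and support in $\{|x|\leq r_0\}$, where $r_0<1/2$. For $t\in[0,1]$, the operator $-\Delta+tV$ has eigenfunctions $r^{(1-n)/2}y_t(r)Y$. Here $Y$ is a normalized spherical harmonic of degree $l$, $y_t'(1)>0$, and
\[-y_t''+\big((\alpha^2-\tfrac14)r^{-2}+tV\big)y_t=\lambda(t)y_t,\qquad\alpha=l+\tfrac n2-1 .\]
Match the eigenfunctions for $t=0$ and $t=1$ that have the same $Y$ and the same radial index. With $\lambda=\lambda(0)$, we have $0\leq\lambda(t)-\lambda\leq1$, so $|d_k|\leq1$. Rellich's identity gives
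\[y_t'(1)^2=2\lambda(t)-t\int_0^1(2V+rV')y_t^2\,dr=2\lambda+O(1).\]
Hence $\delta_k=O(k^{-1/n})$.

Let $K$ be the set of indices for which $\alpha^2-\frac14\geq4r_0^2(2\lambda+1)$. For these indices, $y_t''=qy_t$ on $(0,2r_0]$ with $q\geq\lambda$, and $y_t(0)=0$. So $|y_t|$ is increasing there, and
\[|y_t(r+r_0)|\geq\cosh(r_0\sqrt\lambda)\,|y_t(r)|,\qquad0<r\leq r_0 .\]
It follows that $\lambda'(t)=\int_0^1Vy_t^2\,dr\leq\cosh^{-2}(r_0\sqrt\lambda)$. Thus $d_k\to0$ along $K$.

The indices $k\leq N$ outside $K$ have $l\leq C(r_0N^{1/n}+1)$. There are $O((r_0N^{1/n}+1)^{n-1})$ such harmonics, and each carries $O(N^{1/n})$ of these indices. So the complement of $K$ has upper density $O(r_0^{n-1})$, which is less than $\eps$ for small $r_0$.
\end{proof}

\end{document}
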